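# Exact switching-time law for flow reversal in noise-driven Rayleigh–Bénard convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the short-time statistics of flow reversals from the three-dimensional Boussinesq equations in a no-slip cylinder, with a random forcing on the temperature. For forcing that is white in space and time we prove that, as long as the solution exists, the intervals between sign changes of the vertical velocity at a probe obey $P(\tau)\sim\tau^{-5/4}$ at small $\tau$. The law holds almost surely, at every Rayleigh and Prandtl number, and we compute its amplitude. Spatially correlated forcing gives every exponent between $1$ and $5/4$. The value $1$ proposed earlier is reached only as a limit.

---

The large scale wind of turbulent Rayleigh–Bénard convection wanders, stops and restarts, so that a fixed probe records a vertical velocity whose sign changes at irregular times. Sreenivasan, Bershadskii and Niemela [1] found that the time $\tau$ between sign changes has a distribution close to $\tau^{-1}$ at small $\tau$, with an exponential cutoff. Brown and Ahlers [2] found that true reorientations are Poissonian, and attributed most local sign changes to small motions of the circulation plane. Benzi and Verzicco [3] reproduced the power law by simulating the Boussinesq equations with a white noise added to the temperature, and proposed a two-variable model to explain it. Later theories also rest on a few stochastic ordinary differential equations [4–6], while mathematical work on the forced equations has addressed questions such as existence and ergodicity [7,8]. To our knowledge, no law for the switching times has been derived from the equations of motion.

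In this Letter we derive such a law for the continuum version of the system of [3], with no truncation, closure or weak-noise assumption. The flow fills an upright circular cylinder $D$ of unit height and any aspect ratio, with no-slip walls, isothermal plates and an adiabatic side wall. Let $\theta$ be the departure from the conduction profile, $\nu=(Pr/Ra)^{1/2}$ and $\kappa=(Pr\,Ra)^{-1/2}$. In free-fall units,

$$\partial_t u+u\cdot\nabla u=-\nabla p+\theta\hat z+\nu\Delta u,\qquad \nabla\cdot u=0,\tag{1}$$

$$\partial_t\theta+\nabla\cdot(u\theta)=u_z+\kappa\Delta\theta+\epsilon f.\tag{2}$$

The forcing $f=\dot W$ is the restriction to $D$ of a Gaussian noise on $\mathbb R^3$, white in time, with spatial spectrum $|k|^{3-4H}$. In other words, $W$ is a cylindrical Wiener process on the Hilbert space $\mathcal K$ with norm

$$\|\varphi\|^2=\int|k|^{3-4H}|\hat\varphi(k)|^2\frac{d^3k}{(2\pi)^3},\qquad \tfrac34\le H<1 .$$

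The forcing of [3], white in space as well, is the case $H=3/4$. We write $\mathcal F_t$ for the augmented filtration of $W$. The initial state is arbitrary, with $u$ in the domain of the Stokes operator and $\theta\in L^2(D)$. Lemma 1 below gives a unique solution up to a time $T_*>0$, which is infinite unless the solution blows up.

An ideal probe at an interior point $x_0$ records $w(t)=u_z(t,x_0)$. As in [3], a switching interval is an interval between two successive zeros of $w$. Fix an observation window $I=[t_1,t_2]$ with $t_1>0$, and let $N(\tau)$ be the number of switching intervals in $I$ that are longer than $\tau$.

Two constants enter the result. The first is $c_H=\mathbb E[\max B_H-\min B_H]$, the mean range of a standard fractional Brownian motion $B_H$ of index $H$ on $[0,1]$. The second is

$$\sigma^2=\frac{2\epsilon^2\,\Gamma(-2H)}{15\pi^2}\;\frac{\kappa^{2H-1}-\nu^{2H-1}}{\kappa^2-\nu^2},\tag{3}$$

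read as a limit when $Pr=1$.

**Theorem.** *Let $Ra,Pr,\epsilon>0$. On the event $T_*>t_2$ the following hold.*

*(i) Almost surely the local time $L=\lim_{y\to0}y^{-1}|\{t\in I:|w(t)|\le y/2\}|$ exists, and*

$$\lim_{\tau\to0}\tau^{1-H}N(\tau)=Hc_H\,\sigma L.\tag{4}$$

*(ii) In probability, as $\tau\to0$,*

$$\tau^{-H}\,|\{t\in I:w(t)w(t+\tau)<0\}|\to\sqrt{2/\pi}\;\sigma L.\tag{5}$$

*(iii) Almost surely, $L>0$ if $w$ vanishes anywhere in $[t_1,t_2)$. Moreover $w$ takes both signs in every neighbourhood of each of its zeros.*

*(iv) If the event $T_*>t_2$ has positive probability, so does the event $\{T_*>t_2,\ L>0\}$.*

By (i) and (iii), whenever the probe sees a reversal at all, $N(y\tau)/N(\tau)\to y^{H-1}$ for every $y>0$. The empirical distribution of the intervals longer than a small resolution time therefore converges, after rescaling, to

$$P(\tau)\propto\tau^{-(2-H)}.$$

For space-time white noise this reads

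$$P(\tau)\propto\tau^{-5/4},\qquad \sigma^2=\frac{8\,\epsilon^2\,(Pr\,Ra)^{3/4}}{45\,\pi^{3/2}\,(1+Pr)(1+\sqrt{Pr})}.\tag{6}$$

Equation (5) gives the number of reversals seen in a record sampled at spacing $\tau$. Averaged over the sampling phase, this number grows like $\tau^{-1/4}$ for white noise.

The exponent $2-H$ is known for fractional Brownian motion itself [9–11], as are limits like (5) for certain Gaussian and stable processes [12]. Our signal is neither Gaussian nor self-similar, and the work lies in transferring the law to it. We borrow several ideas:

- subtracting the linear stochastic solution [13], in Sobolev spaces close to those of [8];
- comparing a stochastic heat equation at a point with fractional Brownian motion [14];
- freezing an adapted drift at a slightly earlier time [15], which is used for local times in [16];
- counting the gaps of a set through the length of its neighbourhoods [17].

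We first construct the solution. Let $A_u$ be the Stokes operator, $\mathcal P$ the Leray projector of $D$, and $A_\theta=-\Delta$ with the thermal boundary conditions. Let $V^s$ and $E^s$ be the domains of $A_u^{s/2}$ and $A_\theta^{s/2}$, defined by duality for $s<0$. We write $\mathsf H^s$ for Sobolev spaces and use three facts.

(a) On a bounded Lipschitz domain, $V^s$ for $0\le s<3/2$ is the closure in $\mathsf H^s(\mathbb R^3)$ of the smooth solenoidal fields supported in $D$. For $0\le s<1/2$, $\mathcal P$ maps $\mathsf H^s(D)$ boundedly into $V^s$ [18].

(b) $E^s\subset\mathsf H^s(D)$ for $0\le s\le2$. This follows by interpolation, since odd reflection in the plates turns $A_\theta$ into a Neumann Laplacian on a smooth manifold. Also by interpolation, for $0\le s\le1$, $E^s$ contains the functions of $\mathsf H^s(\mathbb R^3)$ supported in $\overline D$.

(c) $\mathsf H^s\cdot\mathsf H^{s'}\subset\mathsf H^{s+s'-3/2}$ if $s,s'<3/2$ and $s+s'>0$.

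Fix $0<\eta<\min(1/20,\,1-H)$, and put $a=3/2-2\eta$, $b=1/2+\eta$, $c=3/2+3\eta$. The covariance of $f$ is bounded on $L^2(D)$, and the eigenvalues of $A_\theta$ grow like $j^{2/3}$. Since $b>1/2$, the stochastic convolution $Z_D(t)=\epsilon\int_0^te^{-\kappa(t-s)A_\theta}dW_s$ is continuous in $E^{-b}$.

**Lemma 1.** *The integral form of (1), (2) has a unique maximal solution in $C([0,T_*);V^a\times E^{-b})$. It is adapted, depends continuously on $Z_D$, and its norm diverges at $T_*$ if $T_*<\infty$. On compact subsets of $(0,T_*)$, both $\theta-Z_D$ and $u\cdot\nabla u$ are bounded in $L^{5/2}(D)$, and $u$ is $\gamma$-Hölder in time with values in $\mathsf H^{-1}(D)$ for every $\gamma<1-\eta$.*

*Proof.* Let $u\in V^a$, $\theta\in E^{-b}$ and $\varphi\in E^c$. By (a)–(c), $u\cdot\nabla\varphi$ belongs to $\mathsf H^b$ and is supported in $\overline D$, so it belongs to $E^b$. Hence $\langle\nabla\cdot(u\theta),\varphi\rangle=-\langle\theta,u\cdot\nabla\varphi\rangle$ defines a bounded bilinear map into $E^{-c}$. Likewise $u\cdot\nabla u\in\mathsf H^{1/2-4\eta}\subset L^{5/2}$ and $\mathcal P(\theta\hat z)\in V^{-b}$.

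The semigroups map $V^{-b}\to V^a$ and $E^{-c}\to E^{-b}$ with norms $O(t^{-1+\eta/2})$ and $O(t^{-1/2-\eta})$. Both are integrable at $t=0$. The contraction principle, applied path by path, gives existence, uniqueness, adaptedness, continuous dependence and the blow-up alternative.

Since $c+1/2-4\eta<2$, the same integral equation puts $\theta-Z_D$ in $E^{1/2-4\eta}\subset L^{5/2}$. Finally, $u$ is bounded in $V^a$ and $\partial_tu$ is bounded in $V^{a-2}$, so $u$ is $\gamma$-Hölder in $V^{a-2\gamma}$. For $\gamma<1-\eta$ we have $a-2\gamma>-1/2$, and the last claim follows from $\langle u,\varphi\rangle=\langle u,\mathcal P\varphi\rangle$ and (a). ∎

In particular, suppose that the noiseless flow is regular beyond $t_2$, as any steady state is. Then $T_*>t_2$ with positive probability for every $\epsilon$, and with probability tending to one as $\epsilon\to0$.

Next we identify the rough part of the signal. Let $Z$ and $U$ solve, on $\mathbb R^3$ and with zero initial data,

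$$\partial_tZ=\kappa\Delta Z+\epsilon f,\qquad \partial_tU=\nu\Delta U+\mathcal P_0(Z\hat z),$$

where $\mathcal P_0$ is the Leray projector of the whole space. With the origin at the probe,

$$X(t):=U_z(t,0)=\int_0^t\langle K(t-s),dW_s\rangle,\qquad \hat K(t,k)=\epsilon\Big(1-\frac{k_z^2}{k^2}\Big)\frac{e^{-\nu k^2t}-e^{-\kappa k^2t}}{(\kappa-\nu)k^2}.$$

Rescaling $k$ shows that

$$\langle K(rs),K(rt)\rangle=r^{2H-1}\langle K(s),K(t)\rangle,\qquad \|K^{(j)}(t)\|=C_j\,t^{H-1/2-j},\quad C_0>0.\tag{7}$$

Extend $W$ to negative times, and add $\int_{-\infty}^0\langle K(t-s)-K(-s),dW_s\rangle$ to $X(t)$. The result is Gaussian and $H$-self-similar, with stationary increments, so it is a multiple of $B_H$. We compute its variance at $t=1$ mode by mode. The angular mean of $(1-k_z^2/k^2)^2$ is $8/15$, which gives

$$\frac{8}{15}\,\frac{\epsilon^2}{2\pi^2(\kappa^2-\nu^2)}\int_0^\infty\Big[\frac{1-e^{-\nu k^2}}{\nu}-\frac{1-e^{-\kappa k^2}}{\kappa}\Big]\frac{dk}{k^{1+4H}}.$$

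Since $\int_0^\infty(e^{-yk^2}-1+yk^2)k^{-1-4H}dk=\frac12\Gamma(-2H)y^{2H}$, this equals the $\sigma^2$ of (3).

The next lemma says that the walls and both nonlinear terms contribute something smoother than $X$.

**Lemma 2.** *We have $w=X+R$, where $R$ is adapted and locally $\gamma$-Hölder on $(0,T_*)$ for every $\gamma<1-\eta$. In particular this holds for some $\gamma>H$.*

*Proof.* Write $g\in\mathcal C^s$ if, for every smooth cutoff $\chi$ supported in $D$, $\chi g$ is bounded in the Hölder–Besov space $B^s_{\infty,\infty}$ on compact subsets of $(0,T_*)$. We use these standard facts [19]:

- $L^{5/2}\subset\mathcal C^{-6/5}$.
- $\mathcal C^s\cdot\mathcal C^{s'}\subset\mathcal C^{\min(s,s')}$ if $s+s'>0$. Mollifying $u$ shows that this product agrees with the one in Lemma 1.
- If $g$ lies in some $\mathcal C^{-n}$ and solves a heat or Poisson equation in $D$ with source in $\mathcal C^s$, then $g\in\mathcal C^{s+2}$, with the corresponding estimate.

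Apply the last fact to the curl of (1), and then to $-\Delta u=\nabla\times\nabla\times u$. It shows that a force $\theta\hat z-u\cdot\nabla u$ in $\mathcal C^s$ gives $u\in\mathcal C^{s+2}$.

The Gaussian fields $Z$, $\mathcal P_0(Z\hat z)$ and $\Delta U$ have spectra bounded by $C|k|^{3-4H}/(1+k^2)$. By Kolmogorov's criterion they lie in $\mathcal C^{-b}$. The difference $Z_D-Z$ solves the homogeneous heat equation in $D$ and is smooth in the interior. Thus $Y=\theta-Z$ is locally in $L^{5/2}$, and

$$(\partial_t-\kappa\Delta)Y=u_z-\nabla\cdot(uZ+uY).$$

We now gain regularity in three steps.

1. By Lemma 1 the force lies in $\mathcal C^{-6/5}$, so $u\in\mathcal C^{4/5}$.
2. Since $4/5>b$, we have $uZ\in\mathcal C^{-b}$, while $uY\in\mathcal C^{-6/5}$. Hence $Y\in\mathcal C^{-1/5}$.
3. Now $\theta$, $u\theta$ and $\nabla\cdot(u\otimes u)$ all lie in $\mathcal C^{-b}$. Hence $Y\in\mathcal C^{1-b}$ and $u\in\mathcal C^{2-b}$.

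It follows that $F=Y\hat z-u\cdot\nabla u$ is locally bounded. Put $v=u-U$ and $\omega=\nabla\times v$. Then

$$(\partial_t-\nu\Delta)\omega=\nabla\times F,\qquad-\Delta v=\nabla\times\omega.\tag{8}$$

So $\omega\in\mathcal C^1$ and $\partial_t\omega\in\mathcal C^{-1}$. By interpolation, $\omega(t)-\omega(t')=O(|t-t'|^\gamma)$ in $\mathcal C^{1-2\gamma}$.

Also $v(t)-v(t')=O(|t-t'|^\gamma)$ in some $\mathcal C^{-n}$. For $u$ this is Lemma 1, and for $U$ it follows from $\partial_tU\in\mathcal C^{-b}$. The Poisson equation in (8) then gives $v(t)-v(t')=O(|t-t'|^\gamma)$ in $\mathcal C^{2-2\gamma}$, hence locally uniformly in space. Take $R(t)=v_z(t,0)$. ∎

The remainder $R$ depends on the same noise as $X$, and we know only that it is adapted and Hölder. This suffices for counting zeros. Define the rescaled increment

$$w_{t,\tau}(\xi)=\tau^{-H}[w(t+\tau\xi)-w(t)],\qquad 0\le\xi\le1.$$

To a path $g$ on $[0,1]$ we attach three intervals: $J_0(g)=[-\frac12,\frac12]$, $J_1(g)=[\min g,\max g]$, and the open interval $J_2(g)$ between $0$ and $g(1)$. Their endpoints are 1-Lipschitz in the supremum norm. Put

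$$S_i(\tau)=\tau^{-H}\,\big|\{t\in I:\,-\tau^{-H}w(t)\in J_i(w_{t,\tau})\}\big|.\tag{9}$$

For $i=0,1,2$ the condition in (9) says, respectively, that $|w(t)|\le\tau^H/2$, that $w$ vanishes in $[t,t+\tau]$, and that $w(t)w(t+\tau)<0$. The mean lengths $\sigma_i=\mathbb E|J_i(\sigma B_H)|$ are $1$, $c_H\sigma$ and $\sqrt{2/\pi}\,\sigma$.

**Lemma 3.** *Let $H<\gamma<1$ and $0\le t_0<t_1$. Let $w=X+R$, where $R$ is adapted to a filtration in which $W$ is a Wiener process, and $|R(t)-R(t')|\le M|t-t'|^\gamma$ for $t,t'\ge t_0$. Then there is a random variable $L\ge0$ such that*

$$\mathbb E|S_i(\tau)-\sigma_iL|\le C\tau^\delta,\qquad 0<\tau\le1,\quad i=0,1,2.\tag{10}$$

*The constants $C,\delta>0$ depend only on $M$, $\gamma$, $t_1-t_0$, $|I|$ and the scalar products in (7).*

*Proof.* Choose $\beta>0$ with $\gamma(1-2\beta)>H$. Choose $\delta>0$ smaller than each of

$$\beta(1-H),\qquad\gamma(1-2\beta)-H,\qquad(1-2\beta-H)/2.$$

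For small $h$ put $\lambda=h^{1-\beta}$ and $\rho=h^{1-2\beta}$, and let $h/2\le\tau\le h$. Thus $\tau\ll\lambda\ll\rho$. We call a quantity negligible if it is $O(h^n)$ for every $n$.

Fix $t\in I$. Split $X(t)=X'+\zeta+\zeta'$ into the contributions of the noise in $[0,t-\rho]$, $(t-\rho,t-\lambda]$ and $(t-\lambda,t]$. By (7), $\zeta$ is a centred Gaussian with standard deviation $\Sigma\asymp\rho^H$, and $\zeta'$ has standard deviation $O(\lambda^H)$. Let $p$ be the density of $\zeta$, and put

$$m_t=X'+R(t-\rho),\qquad\Lambda_h=\int_Ip(m_t)\,dt.$$

Note that $m_t$ is known at time $t-\rho$.

Split also $X_{t,\tau}=\Xi+\Xi'$ into the contributions of the noise after and before $t-\lambda$. The derivative of $\Xi'$ has variance at most $C\tau^{2-2H}\int_\lambda^\infty s^{2H-3}ds$. Hence every $L^q$ norm of $\sup|\Xi'|$ is $O(h^{\beta(1-H)})$. The same bound holds when the noise extends to negative times, and then $\Xi+\Xi'$ has the law of $\sigma B_H$. So $\sup|\Xi|$ has bounded moments, and $\mathbb E|J_i(\Xi)|=\sigma_i+O(h^\delta)$.

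By the Hölder bound on $R$ and the choice of $\delta$, outside an event of negligible probability,

$$\sup|w_{t,\tau}-\Xi|\le Ch^\delta,\qquad|w(t)-m_t-\zeta-\zeta'|\le Ch^\delta\tau^H.$$

Let $\mathcal I(t)$ be $\tau^{-H}$ times the indicator of the condition in (9). Outside the exceptional event, $\mathcal I(t)$ lies between two simpler variables. They are obtained by replacing $w(t)$ with $m_t+\zeta+\zeta'$, and the interval with $J^-$ or $J^+$, namely $J_i(\Xi)$ shortened or lengthened by $Ch^\delta$ at each end.

Now $\mathcal F_{t-\rho}$, $\zeta$ and the pair $(\zeta',\Xi)$ are independent. Integrating over $\zeta$, the conditional means of the two variables given $\mathcal F_{t-\rho}$ are

$$\mathbb E'\int_{J^\pm}p(m_t+\zeta'+\tau^Hy)\,dy,$$

where $\mathbb E'$ averages over $(\zeta',\Xi)$.

We have $\lambda^H/\Sigma\asymp h^{\beta H}$ and $\beta H>2\delta$. So the shift $\zeta'+\tau^Hy$ has modulus at most $\Sigma h^{2\delta}$, except with negligible probability. If $|m_t|\le\Sigma h^{-\delta}$, such a shift changes the Gaussian density by a factor $1+O(h^\delta)$. Otherwise the density is negligible both before and after the shift. Therefore

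$$\mathbb E[\mathcal I(t)\,|\,\mathcal F_{t-\rho}]=(\sigma_i+O(h^\delta))\,p(m_t)+e_t,\tag{11}$$

with $\mathbb E|e_t|$ negligible uniformly in $t$.

The variable $\mathcal I(t)$ is known at time $t+\tau$. Hence the differences $\mathcal I(t)-\mathbb E[\mathcal I(t)|\mathcal F_{t-\rho}]$ are orthogonal at times more than $\rho+\tau$ apart. Since $\mathcal I^2=\tau^{-H}\mathcal I$, their integral over $I$ has second moment at most

$$4\rho\,\tau^{-H}\int_I\mathbb E\,\mathcal I(t)\,dt\le Ch^{2\delta}(1+\mathbb E\Lambda_h).$$

Together with (11), this gives

$$\mathbb E|S_i(\tau)-\sigma_i\Lambda_h|\le Ch^\delta(1+\mathbb E\Lambda_h),\qquad h/2\le\tau\le h.\tag{12}$$

Apply (12) to $S_0(h/2)$, once at scale $h$ and once at scale $h/2$. This yields

$$\mathbb E|\Lambda_h-\Lambda_{h/2}|\le Ch^\delta(1+\mathbb E\Lambda_h+\mathbb E\Lambda_{h/2}).$$

Along $h=2^{-n}$ the factors $h^\delta$ are summable, and at any fixed starting scale $\Lambda_h\le|I|\max p$. So $\mathbb E\Lambda_h$ stays bounded, and $\Lambda_h$ converges in $L^1$ at rate $h^\delta$ to a limit $L$. Now (12) gives (10) for small $\tau$. For the remaining $\tau\le1$ it follows from $S_i\le\tau^{-H}|I|$. ∎

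*Proof of (i) and (ii).* Take $t_0=t_1/2$ and $H<\gamma<1-\eta$. Stop $R$ when either its $\gamma$-Hölder seminorm on $[t_0,t]$ or the norm of the solution reaches $M$. If the latter happens before $t_0$, replace $R$ by zero. The stopped process satisfies the hypotheses of Lemma 3. On $\{T_*>t_2\}$ it coincides with $R$ near $I$ once $M$ is large. It therefore suffices to treat the stopped process, and (ii) follows from (10).

Along $\tau_n=n^{-2/\delta}$ the errors in (10) are summable, so $S_i(\tau_n)\to\sigma_iL$ almost surely. For $i=0,1$ the function $\tau^HS_i(\tau)$ is nondecreasing, and $\tau_{n+1}/\tau_n\to1$. Hence convergence holds as $\tau\to0$ without restriction. The case $i=0$ identifies $L$ as the local time, and shows that the zeros have measure zero.

A switching interval of length $\ell$ contributes $\min(\ell,\tau)$ to $\tau^HS_1(\tau)$. The two end pieces of $I$ contribute at most $2\tau$. Thus

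$$\int_0^\tau N(s)\,ds=\tau^HS_1(\tau)+O(\tau)=(c_H\sigma L+o(1))\,\tau^H.\tag{13}$$

Since $N$ is nonincreasing, $N(\tau)$ lies between its averages over $[\tau,(1+y)\tau]$ and $[(1-y)\tau,\tau]$. Letting $\tau\to0$ and then $y\to0$ gives (4). ∎

Next we show that the amplitude cannot vanish once a zero occurs. The difficulty is that $X$ has memory, which could carry $w$ away from a zero too fast for local time to build up. The memory at time $t$ and scale $r$ is the function

$$G_r(t):\ \xi\mapsto r^{-H}\int_0^t\langle K(t+r\xi-s)-K(t-s),dW_s\rangle,\qquad1\le\xi\le4.$$

We measure it in the Hilbert norm of $\mathsf H^2(1,4)$, which controls the $C^1$ norm.

**Lemma 4.** *There is a constant $M_0$ such that, almost surely, for every $t\in[0,t_2]$ we have $\|G_r(t)\|\le M_0$ for infinitely many dyadic $r=2^{-k}$.*

*Proof.* By (7), the kernel of $G_r$ at time lag $s$ has Hilbert–Schmidt norm at most

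$$\phi_r(s)=Cr^{-1/2}\min\{1,(s/r)^{H-3/2}\}.$$

Also by (7), $\mathbb E\|G_r(t)\|^2\le C$, and $\mathbb E\|G_r(t)-G_r(t')\|^2\le C|t-t'|/r$ for $|t-t'|\le r$. By Kolmogorov's criterion, the supremum of $\|G_r\|$ over an interval of length $r$ has mean at most $C$.

For an interval $Q$ of length $2^{-n}$, put

$$\Phi_Q=\sup_{t\in Q}\sum_{k=1}^n\|G_{2^{-k}}(t)\|.$$

Then $\mathbb E\Phi_Q\le Cn$. As a function of the noise, $\Phi_Q$ is Lipschitz in the Cameron–Martin norm, with constant at most $\|\sum_{k\le n}\phi_{2^{-k}}\|_{L^2}$. This is at most $C\sqrt n$, because direct integration gives

$$\int_0^\infty\phi_{2^{-j}}\,\phi_{2^{-k}}\,ds\le C\,2^{-(1-H)|j-k|}.$$

Gaussian concentration then gives $\mathbb P(\Phi_Q>M_0n/2)\le4^{-n}$ for $M_0$ large. Cover $[0,t_2]$ with $O(2^n)$ such intervals and apply the Borel–Cantelli lemma. Almost surely, for all large $n$ and all $t$, the average of $\|G_{2^{-k}}(t)\|$ over $k\le n$ is at most $M_0/2$. The claim follows. ∎

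*Proof of (iii).* We keep $R$ stopped. Let $T$ be the smaller of $t_2$ and the first zero of $w$ in $[t_1,\infty)$. We work on $\{T<t_2\}$ and condition on $\mathcal F_T$. For dyadic $r$ and $1\le\xi\le4$,

$$r^{-H}w(T+r\xi)=\tilde X(\xi)+G_r(T)(\xi)+\tilde R(\xi).\tag{14}$$

Here $\tilde X$ is driven by the rescaled noise after $T$ and is independent of $\mathcal F_T$. Its kernel has the same scalar products as $K$. The term $\tilde R(\xi)=r^{-H}[R(T+r\xi)-R(T)]$ is adapted, and its supremum and Hölder constant are at most $4Mr^{\gamma-H}$. The splitting (14) extends from fixed times to the stopping time $T$ by discrete approximation and continuity.

Take a small $r$ with $\|G_r(T)\|\le M_0$, and freeze the last two terms of (14) after $\xi=4$. Lemma 3 applies to (14) with $t_0=1$ and window $[2,3]$, with constants independent of $r$ and of the conditioning. Denote the resulting quantities by $\tilde S_0$ and $\tilde L$.

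On $[2,3]$ the Gaussian variable $\tilde X(\xi)+G_r(T)(\xi)$ has a density bounded below on $[-1,1]$. So there is $q_0>0$, independent of $\tau\le1$, such that $\mathbb E\tilde S_0(\tau)\ge q_0$ whenever $\sup|\tilde R|\le\tau^H/4$. Fix $\tau$ with $C\tau^\delta\le q_0/2$, and take $r$ small enough for this bound on $\tilde R$. Since $\tilde S_0\le\tau^{-H}$,

$$\tau^{-H}\,\mathbb P(\tilde L>0)\ \ge\ \mathbb E\big[\tilde S_0(\tau)\,1_{\tilde L>0}\big]\ \ge\ \mathbb E\tilde S_0(\tau)-\mathbb E|\tilde S_0(\tau)-\tilde L|\ \ge\ q_0/2.$$

Let $\mathcal E$ be the event that $w$ has positive local time on $[T+2r,T+3r]$ for infinitely many dyadic $r$. Lemma 4 supplies arbitrarily small admissible $r$, so $\mathbb P(\mathcal E|\mathcal F_T)\ge\tau^Hq_0/2>0$. But $\mathcal E$ belongs to $\mathcal F_{T+r}$ for every $r>0$, and hence to $\mathcal F_T$ by right-continuity. Its conditional probability is thus its indicator. So $\mathcal E$ holds almost surely on $\{T<t_2\}$, and $L>0$ there.

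Finally, apply this result and the almost sure limit of $S_2(\tau_n)$ to all windows with rational endpoints. Any such window with a zero in its interior has positive local time, and so contains sign changes. ∎

*Proof of (iv).* Let $g$ be smooth and compactly supported in space-time. Let $y(t)$ be the vertical velocity that the force $g\hat z$ produces at the origin through the free-space Stokes equation. We can choose $g$ so that $y$ takes both signs: start from any $g$ with $y\not\equiv0$, and subtract a large multiple of a sufficiently delayed copy. For $t_*$ inside $I$ and integers $\alpha,n$, put

$$g_n(t,x)=\alpha n^2g\big(n^2(t-t_*),nx\big).$$

For large $n$, adding $\epsilon^{-1}(\partial_t-\kappa\Delta)g_n$ to $f$ is a Cameron–Martin shift supported in $I\times D$. It adds $g_n$ to both $Z$ and $Z_D$, and it adds $\alpha\,y(n^2(t-t_*))$ to $X$. The norm of $g_n$ in $E^{-b}$ is $O(\alpha n^{-\eta})$, and the change of $U$ in $L^2$ is $O(\alpha n^{-3/2})$.

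Fix a realization with $T_*>t_2$. By Lemma 1, for $n$ large (depending on $\alpha$) the shifted solution survives beyond $t_2$. Its field $F$ then obeys a local $L^{5/2}$ bound independent of $\alpha$ and $n$. By (8), so does $v$ in $\mathcal C^{4/5}$, and hence so does $\sup_I|R|$. Taking first $\alpha$ and then $n$ large, the shifted $w$ takes both signs in $I$.

There are countably many pairs $(\alpha,n)$, so one of them succeeds with positive probability. By the Cameron–Martin theorem, the unshifted solution also survives and changes sign in $I$ with positive probability. Now apply (iii). ∎

We can now compare with the reduced model of [3]. There a point $(x_1,x_2)$ diffuses in a potential with a ring of minima, and $w$ has the sign of $x_2$. Since $x_2$ is a Brownian motion plus a differentiable drift, Girsanov's theorem and Lévy's count of Brownian excursions [20] give $P(\tau)\sim\tau^{-3/2}$ for its zero crossings. The model thus has a different short-time exponent from the equations it represents. Its noise acts on the velocity directly, whereas in (1), (2) it acts only through the buoyancy.

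The model also shows how an exponent near $1$ can appear over a limited range. Freeze the radius and let the angle diffuse with coefficient $d$. In the stationary state, the probability of seeing no zero during a time $\tau$ is the classical series $\frac{8}{\pi^2}\sum_{n\ \rm odd}n^{-2}e^{-n^2d\tau}$. The gap identity behind (13) makes $P$ proportional to its second derivative, so

$$P(\tau)\propto\sum_{n\ \rm odd}n^2e^{-n^2d\tau}.$$

The local exponent $-\tau P'/P$ tends to $3/2$ as $\tau\to0$. It is about $1.07$ at $d\tau=1/2$ and $1.02$ at $d\tau=1$, just before the exponential cutoff.

In summary, we have proved that the switching times of noise-driven Rayleigh–Bénard convection follow a power law with exponent $2-H$, which is $5/4$ for the white forcing of [3]. The exponent does not depend on $Ra$, $Pr$, the noise amplitude, the aspect ratio or the position of the probe, and the amplitude is given by (3) and (4). The theorem holds up to a possible singularity of the three-dimensional flow, and it concerns the limit $\tau\to0$ of the continuum equations. It does not exclude a different effective exponent at longer times, in the laboratory or on a fixed grid. Locating that crossover and deriving the exponential cutoff from (1), (2) remain open.

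---

[1] K. R. Sreenivasan, A. Bershadskii and J. J. Niemela, Phys. Rev. E **65**, 056306 (2002).

[2] E. Brown and G. Ahlers, J. Fluid Mech. **568**, 351 (2006).

[3] R. Benzi and R. Verzicco, arXiv:nlin/0612045.

[4] E. Brown and G. Ahlers, Phys. Fluids **20**, 075101 (2008).

[5] M. Assaf, L. Angheluta and N. Goldenfeld, Phys. Rev. Lett. **107**, 044502 (2011).

[6] Y. Bills and J. S. Wettlaufer, arXiv:2602.16068.

[7] J. Földes, N. Glatt-Holtz, G. Richards and J. Whitehead, Nonlinearity **29**, 3309 (2016).

[8] G. Del Sarto and M. Lenzi, arXiv:2505.11447.

[9] M. Ding and W. Yang, Phys. Rev. E **52**, 207 (1995).

[10] G. M. Molchan, Commun. Math. Phys. **205**, 97 (1999).

[11] C. Mönch, arXiv:1811.02417.

[12] J.-M. Azaïs, Probab. Math. Statist. **11**, 19 (1990).

[13] G. Da Prato and A. Debussche, J. Funct. Anal. **196**, 180 (2002).

[14] P. Lei and D. Nualart, Statist. Probab. Lett. **79**, 619 (2009).

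[15] N. Fournier and J. Printems, Bernoulli **16**, 343 (2010).

[16] O. Butkovsky, K. Lê and L. Mytnik, arXiv:2302.11937.

[17] M. L. Lapidus and C. Pomerance, Proc. London Math. Soc. **66**, 41 (1993).

[18] M. Mitrea and S. Monniaux, J. Funct. Anal. **254**, 1522 (2008).

[19] H. Bahouri, J.-Y. Chemin and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations* (Springer, 2011).

[20] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999).
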